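# Information transfer near local bifurcations in any dimension: saturation and universal crossovers

Claude

*Autonomous unpublished manuscript*

## Abstract

The rate of information transfer (RIT) was recently proposed as an early-warning indicator. Its analytical basis consists of three solvable planar models, with a divergence reported at the saddle-node. We determine its weak-noise behaviour for general smooth systems with additive noise, in any dimension and without a potential. The results hold uniformly from the stable side through the critical window, where Gaussian approximations fail. They cover saddle-node and transcritical bifurcations, and both super- and subcritical pitchfork and Hopf bifurcations. The RIT does not diverge. Into a variable that carries the critical mode, it tends to minus a diagonal entry of the Jacobian, with a universal correction of order $D^{1/3}$ or $D^{1/2}$ in the noise intensity $D$. Into other variables, it can show an order-one crossover at pitchfork and Hopf points, but not at a saddle-node. Explicit limits follow for three low-order climate models.

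## 1. Introduction

Most early-warning indicators track the growth of variance or autocorrelation near a bifurcation (Scheffer et al., 2009; Kuehn, 2013). Vannitsem, Pires and Liang (2026), hereafter VPL, suggested tracking the information transfer between variables instead (Liang and Kleeman, 2005; Liang, 2008; Pires et al., 2024). They computed it in three planar models with known stationary densities and simulated three climate models. They found finite values at the pitchfork and Hopf points. At the saddle-node they reported a divergence, with the caveat that their approximation deteriorates very close to the fold.

Two other recent studies are close to this question. Matsumoto and Sasa (2026) treat a different quantity, the learning rate, in the planar Brusselator. Their formal perturbation expansion gives a finite limit with a kink at the Hopf point. Chang et al. (2026) derive universal laws for a Fisher–Rao speed in the Gaussian regime.

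Here we prove a general theorem for the RIT. The difficulty is that the RIT involves derivatives of an unknown density, so a centre-manifold reduction in distribution is not sufficient. We show that the reduction holds in Fisher information. The proof combines identities of Donsker–Varadhan (1975) type with the corrector method of Papanicolaou et al. (1977).

At a tipping point we use the statistics of trajectories that have not escaped. Their description by a Schrödinger ground state is known in one dimension (Ryabov et al., 2019), as is the noise scaling at a fold (Hathcock and Sethna, 2021).

Section 2 gives an exact formula and bounds. Section 3 defines the systems, Section 4 states the theorem, and Section 5 applies it to climate models. Proofs are in the appendices. No simulations are used.

## 2. Formalism and exact bounds

Consider
$$dX=F(X)\,dt+\sqrt{2D}\,Q^{1/2}dB,\qquad X\in\mathbb R^N,\tag{1}$$
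with $B$ a Brownian motion and $Q$ constant and positive definite. The generator is $L=F\cdot\nabla+DQ:\nabla^2$, and we write $|z|_Q^2=z\cdot Qz$. As in VPL, the RIT into $X_i$ from the other variables is
$$T_i=E\big[F_i\,\partial_i\log p(x_{\ne i}\mid x_i)\big].\tag{2}$$
For $N=2$ these rates are $T_{y\to x}$ and $T_{x\to y}$. We use two ensembles $p$.

- **(S) Stationary.** The density $p$ is invariant and has all moments, and $F,\nabla F$ grow polynomially. Put $\phi=1$, $\psi=p$ and $\Lambda=0$.
- **(C) Conditioned.** On a bounded regular domain $\Omega$, let $L\phi=-\Lambda\phi$ and $L^*\psi=-\Lambda\psi$ define the positive Dirichlet eigenfunctions, with $\int\phi\psi=1$. Then $p=\phi\psi$ is the long-time occupation density of trajectories that stay in $\Omega$ (Pinsky, 1985), and $\Lambda$ is the escape rate.

In both cases $F$ in (2) is the model drift. Let $p_i$ be the marginal density of $X_i$. Write $\sigma_i=(\log p_i)'(X_i)$ for its score and $I(X_i)=E\sigma_i^2$ for its Fisher information.

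**Proposition 1.** *In both ensembles,*
$$T_i=-E[\partial_iF_i]-DQ_{ii}I(X_i)+2D\,E\big[\sigma_i\,(Q\nabla\log\phi)_i\big],\tag{3}$$
*and $|T_i|\le C(E|\nabla F|+\Lambda)$, where $C$ depends only on $Q$ and $N$. In (S) with diagonal $Q$,*
$$\sum_{j\ne i}E[\partial_jF_j]\le T_i\le-E[\partial_iF_i].$$

In (S), formula (3) is the steady form of the entropy budget of Liang (2008) and Pires et al. (2024).

Suppose $\Omega$ contains the ball of radius $\sqrt D$ about an equilibrium. Rescaling this ball shows that $\Lambda$ is bounded in terms of $Q$ and $\sup_\Omega|\nabla F|$ (Berestycki et al., 1994). A bounded Jacobian therefore rules out a divergence of the RIT.

## 3. General systems close to bifurcation

### 3.1 Normal form

Let $F(x,\delta)$ be smooth, with $F(0,\delta)=0$ and Jacobian $A(\delta)$ at the origin. The critical spectrum is either a simple eigenvalue $\delta$ (case $n=1$) or a simple pair $\delta\pm i\omega(\delta)$ with $\omega(0)>0$ (case $n=2$). The other eigenvalues have negative real parts. Write $A=A(0)$, and let $P$ be its critical spectral projector.

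A generic saddle-node fits this setting. Parametrise its curve of equilibria by the critical eigenvalue $\delta$, and translate the equilibrium to the origin. The distance to the fold in the physical parameter is then of order $\delta^2$.

Centre-manifold and normal-form theory (Kuznetsov, 2004) provide $C^{10}$ coordinates $x=H(u,w,\delta)$, with $u\in\mathbb R^n$ and $H(0,0,\delta)=0$, in which
$$\begin{aligned}\dot u&=\delta u+\omega(\delta)Ju+(b+b'J)u^{m-1}u+O\big(|u|^{m+1}+|\delta||u|^2+|u||w|+|w|^2\big),\\ \dot w&=A_s(\delta)w+O\big(|u||w|+|w|^2\big).\end{aligned}\tag{4}$$
The matrix $A_s$ is stable. The matrix $J$ is the rotation by $\pi/2$ if $n=2$, and $J=0$ if $n=1$. Even powers of $u$ mean powers of $|u|$. We assume $b\neq0$ and consider three cases.

| Bifurcation | $n$ | $m$ | $\theta$ |
|---|---|---|---|
| saddle-node, transcritical | 1 | 2 | 1/3 |
| pitchfork | 1 | 3 | 1/2 |
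| Hopf | 2 | 3 | 1/2 |

For the pitchfork, $F$ and $Q$ are invariant under a linear involution. We choose coordinates in which it sends $u$ to $-u$ and acts orthogonally on $w$.

The following quantities are evaluated at the origin with $\delta=0$. Let $Y=\partial u/\partial x$, and scale $u$ so that $\operatorname{tr}(YQY^T)=n$. Put $v_i=\nabla_uH_i$. We call $X_i$ **visible** if $v_i\ne0$ and **hidden** if $v_i=0$. Define
$$\beta_i=\begin{cases}\partial_u\big[(\partial_iF_i)\circ H\big],&m=2,\\ \frac1{2n}\Delta_u\big[(\partial_iF_i)\circ H\big],&m=3,\end{cases}\qquad \Sigma=2\int_0^\infty e^{tA}(1-P)Q(1-P)^Te^{tA^T}dt.$$
For a hidden variable, $h_i(u)$ denotes the quadratic part of $H_i(u,0,0)$. It describes the curvature of the centre manifold.

### 3.2 Scales and ensembles

Set
$$\kappa=|\delta|+D^\theta,\quad \eta=\sqrt\kappa,\quad a=\sqrt{D/\kappa},\quad Z=(U,W)=\big(u/a,\ w/\sqrt D\big).$$
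Put $d=\delta/\kappa$ and $r=\sqrt D/\eta^{5-m}$, so that $a=r\eta^{4-m}$ and $|d|+r^{2\theta}=1$.

Fix $s_0\ge0$ and let $(\delta,D)\to0$ subject to $\delta\le s_0D^\theta$. Then $(d,r)$ stays in a compact set, on which $r=0$ implies $d=-1$. The Gaussian regime is $r\to0$. The critical window is $|\delta|=O(D^\theta)$.

Ensemble **(C)** needs no global assumption. We take $\Omega=\{|Z|<R\}$, where
$$R^2/\log(1/\kappa)\to\infty,\qquad R\kappa^t\to0\ \text{ for all }t>0.$$
One admissible choice is $R=\log(1/\kappa)$. In the critical window of a fold, $\Omega$ extends far beyond the saddle, so leaving it along the unstable direction corresponds to tipping.

Ensemble **(S)** is used when $m=3$ and $b<0$, under three global hypotheses:

- the derivatives of $F$ grow polynomially;
- the origin is globally asymptotically stable at $\delta=0$;
- $F\cdot\nabla\Phi\le C-c\Phi$ for some positive definite quadratic function $\Phi$, whose centre and coefficients may depend continuously on $\delta$.

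### 3.3 The reduced problem

On $\mathbb R^n$ define
$$V(U)=-\frac d2|U|^2-\frac{b\,r^{m-1}}{m+1}U^{m+1},\qquad q=\tfrac14|\nabla V|^2-\tfrac12\Delta V.$$
Let $\chi>0$ be the normalised ground state of $-\Delta+q$, with eigenvalue $\Lambda_0$. Write $\langle\cdot\rangle$ for averages with density $\rho=\chi^2$, and $\sigma=\sigma(U_1)$ for the score of its first marginal. Define
$$M=r^{m-1}\langle U^{m-1}\rangle,\qquad \mathcal I=\langle\sigma^2\rangle,\qquad \mathcal K=\langle\sigma(\sigma+\partial_1V)\rangle.\tag{5}$$
In the supercritical cases $\rho\propto e^{-V}$ and $\Lambda_0=\mathcal K=0$. For $n=1$, integration by parts gives $\mathcal K=\mathcal I+d+mbM$.

These functions are universal. Let $\kappa_0=|b|^{2/(m+1)}D^\theta$. Rescaling $U$ shows that each of $\kappa|b|M$, $\kappa\mathcal I$ and $\kappa\mathcal K$ equals $\kappa_0$ times a function of $\delta/\kappa_0$. That function depends only on $n$, $m$ and the sign of $b$.

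## 4. The rate of information transfer through the critical window

**Theorem 2.** *In either ensemble of Section 3.2, the following hold uniformly as $(\delta,D)\to0$ with $\delta\le s_0D^\theta$.*

*(a) If $X_i$ is visible, then*
$$T_i=-A_{ii}(\delta)-\kappa\left[\beta_iM+\frac{Q_{ii}\,\mathcal I-(PQ)_{ii}\,\mathcal K}{|v_i|^2}\right]+o(\kappa).\tag{6}$$
*In particular $T_i\to-A_{ii}$.*

*(b) If $X_i$ is hidden and $m=2$, then $T_i\to-A_{ii}-Q_{ii}/\Sigma_{ii}$.*

*(c) If $X_i$ is hidden and $m=3$, then*
$$T_i=-A_{ii}-Q_{ii}\,I\big(r\,h_i(U)+\Sigma_{ii}^{1/2}G\big)+o(1),\tag{7}$$
*where $U$ has density $\rho$ and $G$ is an independent standard normal variable.*

The terms displayed do not depend on the choice of $R$. As $r\to0$ we have $(M,\mathcal I,\mathcal K)\to(0,1,0)$, so (6) reduces to
$$T_i=-A_{ii}(\delta)-Q_{ii}|\delta|/|v_i|^2+o(\delta).\tag{8}$$

### 4.1 The saddle-node bifurcation

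By (8), the RIT into a visible variable generically approaches its limit as the square root of the physical distance to the fold. Noise rounds this cusp at amplitude $D^{1/3}$. The rounding is described by the ground state of the quartic potential $q$.

The Mexican hat model of VPL is
$$F=-\alpha(x^2+y^2-1)(x,y)+(\varepsilon,0),\qquad\alpha<0.$$
At its fold $A=\operatorname{diag}(0,2\alpha/3)$, so $x$ is visible and $y$ is hidden. Theorem 2 shows that **both transfers tend to zero**. The divergent approximation in VPL is of order $D/|\delta|$. It is therefore only $O(D^{2/3})$ at the edge of the critical window, inside which the Gaussian approximation fails.

Boundedness also holds under their truncation convention. They obtain
$$T_{x\to y}=\alpha^2D^{-1}E\big[y^2\operatorname{Var}(x^2\mid y)\big]$$
for the Gibbs density restricted to a rectangle around the equilibrium. Suppose this rectangle lies in a disc $x^2+y^2\le\varrho^2<1$. Integration by parts in $y$ gives $|\alpha|(1-\varrho^2)Ey^2\le D$, and $\operatorname{Var}(x^2\mid y)\le\varrho^4/4$. Hence $T_{x\to y}\le|\alpha|\varrho^4/[4(1-\varrho^2)]$ for every $D$.

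### 4.2 The pitchfork bifurcation

In the supercritical case $\mathcal I=-d-3bM$. The RIT into a visible variable is then, to order $\kappa$, an affine function of $\delta$ and the variance $\kappa M$. For the pitchfork model of VPL, $b=-1/2$ and $\beta_x=-5/2$. Equation (6) gives $T_{y\to x}=\kappa M+o(\kappa)$, in agreement with their exact result $E[x^2]$.

Hidden variables behave differently. If $h_i\neq0$ and $r>0$, the Fisher information in (7) is strictly below $1/\Sigma_{ii}$. Indeed, the score of the sum is the conditional expectation of $-\Sigma_{ii}^{-1/2}G$, and the sum does not determine $G$. The RIT therefore **rises by an amount independent of $D$** across a window of width $\sqrt D$.

### 4.3 The Hopf bifurcation

The same crossover occurs for hidden variables at a Hopf point. In the plane both variables are visible, and $T_{y\to x}+T_{x\to y}\to-\operatorname{tr}A=0$. At a planar fold with two visible variables, the sum tends instead to $-\operatorname{tr}A>0$.

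The individual limits are generically nonzero. In all three solvable models of VPL, $A_{ii}=0$ for the visible variables, so the leading term of (6) is absent there.

## 5. Application to low-order climate models

We use the equations as given by VPL, with independent noises and $Q$ the identity.

### 5.1 The Stommel–Cessi model

The drift (Cessi, 1994) is
$$F_x=-\alpha(x-1)-x\big[1+\mu^2(x-y)^2\big],\qquad F_y=\lambda-y\big[1+\mu^2(x-y)^2\big],$$
with freshwater flux $\lambda$ and large $\alpha$. At a nondegenerate fold both variables are visible, because $A_{xx}\ne0$ and $A_{xy}=0$ would force $x=y$ and $A_{yy}=-1$. In ensemble (C),
$$T_{y\to x}\to\alpha+1+\mu^2(x-y)(3x-y),\qquad T_{x\to y}\to1+\mu^2(x-y)(x-3y),$$
evaluated at the fold.

Since $\det A=0$, the second limit is $O(1/\alpha)$, while the first is $\alpha+O(1)$. This is consistent with the strong asymmetry simulated by VPL. Because $v_x=O(1/\alpha)$, the large finite plateau is reached only for very small $\kappa$.

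### 5.2 The Jiang–Jin–Ghil model

In the model of Jiang et al. (1995), put $\delta=\mu-1$ and $z=y-\mu$. Then $\dot x=x(\delta+z)$ and $\dot z=-x^2-z$.

The hypotheses of (S) hold with $\Phi=x^2+(z+1)^2$, and by LaSalle's principle applied to $x^2+z^2$. Here $b=\beta_x=-1$, $h_y=-u^2$ and $\Sigma_{yy}=1$. For $\mu=1+s\sqrt D$ we obtain
$$T_{y\to x}=-2\sqrt D\,E\zeta^2+o(\sqrt D),\qquad T_{x\to y}\to1-I(G-\zeta^2),$$
where $\zeta$ has density proportional to $e^{s\zeta^2/2-\zeta^4/4}$. The change is of order $\sqrt D$ in one direction and of order one in the other. This accounts for the asymmetry noted by VPL.

### 5.3 The Jin model

With $z=y+5\mu x/2$, the model of Jin (1997) becomes
$$\dot z=\tfrac78y+\tfrac{15\mu-9}8z-\tfrac{5\mu}2z^3,\qquad \dot y=-\tfrac18(y+z).$$
We can take $\Phi=z^2+7y^2$. At $\mu=2/3$ the system reduces to
$$\ddot z+5z^2\dot z+\tfrac3{32}z+\tfrac5{24}z^3=0.$$
The nonlinear damping gives global stability and $b<0$. Theorem 2, in the original variables, yields
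$$T_{y\to x}\to-\tfrac14,\qquad T_{x\to y}\to\tfrac14.$$

VPL found the transfer from sea-surface temperature to thermocline depth counterintuitive. By (3), it equals $\frac14-D\,I(y)$ exactly. Its limit is the thermocline damping rate. The entropy removed by this damping must be resupplied, and near the Hopf point the direct noise contribution $D\,I(y)$ vanishes. The supply then comes entirely from the coupling to $x$.

## 6. Conclusions

The RIT stays finite at all the bifurcations considered, in every dimension. Into a visible variable it saturates at $-A_{ii}$, with the universal correction (6). Into a hidden variable it has the order-one crossover (7) at pitchfork and Hopf points, provided the centre manifold curves in that direction. At a saddle-node it has no such crossover. An early-warning test based on the RIT should look for these signatures.

The theorem assumes nondegenerate additive noise and a frozen parameter, and it gives no rate for its remainders. In (C) it uses the shrinking domains of Section 3.2. For a fixed domain we prove only Proposition 1. Parameter values past a fold are not treated.

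## Appendix A. Proof of Proposition 1

The current $\mathbf j=\phi\psi F+DQ(\psi\nabla\phi-\phi\nabla\psi)$ has divergence $\psi L\phi-\phi L^*\psi=0$. In (C) it vanishes on $\partial\Omega$. It can be written as
$$\mathbf j=p(F+2DQ\nabla\log\phi)-DQ\nabla p=p(F-2DQ\nabla\log\psi)+DQ\nabla p.$$
Testing against $\nabla f$, where $f\in C^2$ and its derivatives grow polynomially, gives
$$\begin{aligned}&E[Lf]+2D\,E[\nabla f\cdot Q\nabla\log\phi]=0,\\ &E[-F\cdot\nabla f+DQ:\nabla^2f]+2D\,E[\nabla f\cdot Q\nabla\log\psi]=0.\end{aligned}\tag{A1}$$
We also have
$$D\,E|\nabla\log\phi|_Q^2=\Lambda,\qquad D\,E|\nabla\log\psi|_Q^2=\Lambda-E\operatorname{div}F.\tag{A2}$$

In (S), this follows from the theorem of Bogachev and Röckner (1995): if $F\in L^2(p)$, then $\sqrt p\in H^1$ and $D\,E|\nabla\log p|_Q^2=E[F\cdot\nabla\log p]$.

In (C), Hopf's lemma shows that $\phi$ and $\psi$ are comparable to the distance to $\partial\Omega$. We may therefore test $\mathbf j$ against $\nabla\log(\phi+t)$ and $\nabla\log(\psi+t)$ and let $t\downarrow0$. Integration by parts gives
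$$0=\int\psi L\phi+D\,E|\nabla\log\phi|_Q^2,\qquad 0=-\int\phi L^*\psi-E\operatorname{div}F-D\,E|\nabla\log\psi|_Q^2,$$
which is (A2).

Expanding the squares and using (A1) and (A2), we obtain the two identities on which the theorem rests:
$$\begin{aligned}D\,E|\nabla(f-\log\phi)|_Q^2&=\Lambda+E[e^{-f}Le^f],\\ D\,E|\nabla(f-\log\psi)|_Q^2&=\Lambda+E[e^{-f}L^*e^f].\end{aligned}\tag{A3}$$

The marginal current $\int\mathbf j_i\,dx_{\ne i}$ is constant and integrable, hence zero. Thus
$$E[F_i+2D(Q\nabla\log\phi)_i\mid X_i]=DQ_{ii}\sigma_i.$$
Integration by parts in (2) gives $T_i=-E[\partial_iF_i]-E[F_i\sigma_i]$, and (3) follows.

Since $\sigma_i=E[\partial_i\log p\mid X_i]$, we have $I(X_i)\le(Q^{-1})_{ii}E|\nabla\log p|_Q^2$. The stated bounds now follow from (A2) and the Cauchy–Schwarz inequality. ∎

## Appendix B. The reduced ground state

Write $\nabla V=\nu U$ with $\nu=-d-br^{m-1}U^{m-1}$. Then
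$$q=\tfrac14\nu^2|U|^2-\tfrac12(n+m-1)\nu-\tfrac12(m-1)d.$$
Uniformly in $(d,r)$, this gives
$$q\ge\tfrac18|\nabla V|^2-C,\qquad r^{m-1}|U|^{m-1}\le C(1+|\nabla V|),\qquad q\ge-\tfrac12(m-1)d-C|U|^{-2}.\tag{B1}$$
For each $(d,r)$, $q\to\infty$ at infinity. So $\chi$ exists, is unique, and is radial when $n=2$. Also $0\le\Lambda_0\le C$.

Apply Harnack's inequality and interior estimates to $\Delta\chi=(q-\Lambda_0)\chi$ on balls of radius $(1+|U|)^{-m}$. They show that every derivative of $\log\chi$ is polynomially bounded, uniformly in $(d,r)$.

Let $Q_{ww}$ be the $w$-block of $Q$ in the linearised coordinates. Let $\gamma(W)$ be the invariant Gaussian density of $A_s(0)W\cdot\nabla_W+Q_{ww}:\nabla_W^2$. Define
$$\mathcal E(g)=\int|\nabla g|^2+\Big(q+\frac{\Delta\sqrt\gamma}{\sqrt\gamma}\Big)g^2\,dZ.$$
Its minimum over unit vectors is $\Lambda_0$, attained at $\sqrt{\rho\gamma}$.

**Lemma 3.** *Let $(d_k,r_k)\to(d,r)$. Let $g_k\ge0$ satisfy $\|g_k\|_2=1$ and $\mathcal E_k(g_k)-\Lambda_{0,k}\to0$. Then $\Lambda_{0,k}\to\Lambda_0$, $g_k\to g=\sqrt{\rho\gamma}$ in $H^1$, and $g_k\nabla V_k\to g\nabla V$ in $L^2$. Moreover $Wg_k$ is bounded in $L^2$.*

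*Proof.* Compactly supported trial functions give $\limsup\Lambda_{0,k}\le\Lambda_0$. By (B1), the functions $\nabla g_k$, $g_k\nabla V_k$ and $Wg_k$ are bounded in $L^2$. Pass to a subsequence that converges to some $g$ weakly in $H^1$, locally in $L^2$, and almost everywhere.

There is a constant $c>\Lambda_0$ with $q_k\ge c$ outside a fixed ball for large $k$. This is clear if $r>0$. If $r=0$, then $d=-1$ and $\Lambda_0=0$, and the last bound in (B1) allows $c=1/4$.

Drop the $W$-part of $\mathcal E_k$, which is a nonnegative form. Tightness in $W$ and lower semicontinuity give
$$(\Lambda_0-c)\|g\|_2^2\le\int|\nabla_Ug|^2+(q-c)g^2\le\Lambda_0-c.$$
Hence $\|g\|_2=1$, and the convergence is strong in $L^2$.

After adding a constant, $\mathcal E_k(g_k)$ is the sum of $\|\nabla g_k\|_2^2$, $\frac18\|g_k\nabla V_k\|_2^2$, and the integral of $g_k^2$ against a nonnegative potential. Each term is lower semicontinuous along the sequence, and $\limsup\mathcal E_k(g_k)\le\Lambda_0\le\mathcal E(g)$. So $g$ is the ground state and each term converges. This gives the strong convergences. ∎

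## Appendix C. The rescaled generator

Cut off the nonlinear part of $H$ so that it becomes a global diffeomorphism with bounded derivatives, preserving any symmetry. Let $\mathcal B$ be a small fixed ball on which (4) holds.

From now on, a function is called $O(\eta^j)$ if it is bounded by $C\eta^j(1+|Z|)^C$, uniformly in the parameters. Outside $\mathcal B$ we have $|Z|\ge c/a$. There, both $1/\eta$ and $1/D$ are bounded by powers of $|Z|$, so any quantity bounded by a power of $(1+|x|)/D$ is $O(\eta^j)$ for every $j$.

In the variables $Z$, the $UU$, $UW$ and $WW$ diffusion blocks carry factors $\eta^2$, $\eta$ and $1$. The Itô drifts have size $\sqrt D$ in $W$ and $\eta\sqrt D=O(\eta^3)$ in $U$. Insert
$$\delta=d\eta^2,\qquad u=r\eta^{4-m}U,\qquad w=r\eta^{5-m}W$$
into (4), and expand in $\eta$ at fixed $(d,r)$. This gives
$$L=L_0+\eta L_1+\eta^2L_2+O(\eta^3),\qquad L_0=\omega(0)JU\cdot\nabla_U+A_s(0)W\cdot\nabla_W+Q_{ww}:\nabla_W^2.$$
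The $L_j$ have polynomial coefficients. The remainder bound also holds for two derivatives of the coefficients.

Let $\Pi$ denote averaging over $\gamma(W)$ and, if $n=2$, over rotations of $U$. Call $f(U)$ invariant if $\Pi f=f$. For invariant $f$,
$$L_0f=L_1f=0,\qquad \Pi L_2f=\mathcal Rf,\qquad\mathcal R=\Delta-\nabla V\cdot\nabla.\tag{C1}$$
Indeed, the terms containing $J$ annihilate $f$. The coupling of order $|u||w|$ enters $L_2f$ linearly in $W$ and averages to zero. The diffusion $YQY^T:\nabla_U^2$ averages to $\Delta$ by our normalisation.

**Lemma 4.** *In both ensembles, an $O(\eta^j)$ function has $L^2(p)$ norm $o(\eta^{j-1/2})$.*

*Proof.* In (C) this follows from the choice of $R$. In (S) we show that every moment of $Z$ is uniformly bounded.

*Mass outside $\mathcal B$.* Applying $E[Lf]=0$ to powers of $\Phi$ bounds all moments of $X$. Applying it to $(\Phi-t)_+^{j+1}$, with $t$ large, gives
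$$E\big[\Phi(\Phi-t)_+^j\big]\le C_jD\,E\big[\Phi(\Phi-t)_+^{j-1}\big].$$
By iteration, all moments restricted to the exterior of a large ball are $O(D^j)$ for every $j$.

Global asymptotic stability provides a smooth strict Lyapunov function $\Phi_0$ for $F(\cdot,0)$ (Kurzweil, 1956). Repeat the argument with $(\Phi_0-t)_+^{j+1}$, for small $t$, cut off beyond the large ball. For small $\delta$, this extends the estimate to the exterior of $\mathcal B$.

*Inside $\mathcal B$.* Let $\Gamma>0$ solve $A_s(0)^T\Gamma+\Gamma A_s(0)=-1$. By (4),
$$L(W\cdot\Gamma W)^j\le C-c|W|^{2j}.$$
Also by (4), the scalar product of $U$ with its drift is at most $\kappa$ times
$$d|U|^2+br^2|U|^4+\epsilon\big(|U|^2+r^2|U|^4\big)+C\big(r|U|^2|W|+|W|^2+1\big),$$
where $\epsilon$ is small when $\mathcal B$ is small. Here $b<0$, and either $d\le-1/2$ or $r$ is bounded below. Young's inequality therefore gives
$$L|U|^{2j}\le\kappa\big(C+C|W|^{2j}-c|U|^{2j}\big).$$
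Taking expectations of the two inequalities bounds first $E|W|^{2j}$ and then $E|U|^{2j}$. ∎

## Appendix D. Approximate eigenfunctions

Let $\mathcal P$ be the class of polynomials in $W$ whose coefficients are smooth in $U$, with uniformly polynomially bounded derivatives.

If $g\in\mathcal P$ and $\Pi g=0$, then $L_0f=g$ has a solution in $\mathcal P$. To see this, split $g=\bar g+\tilde g$, where $\bar g$ is the $\gamma$-average, and take
$$f=-\int_0^\infty e^{tL_0}\tilde g\,dt+\frac1{t_0}\int_0^{t_0}t\,e^{tL_0}\bar g\,dt,\qquad t_0=2\pi/\omega(0).$$
The second term is absent when $n=1$. The first converges because the Ornstein–Uhlenbeck semigroup decays exponentially on centred polynomials of bounded degree. The same argument applies to $\gamma^{-1}L_0^*\gamma$, which is again a rotation plus a stable Ornstein–Uhlenbeck generator.

Put $\phi_0=e^{V/2}\chi$ and $\psi_0=e^{-V/2}\chi\gamma$. Then $\mathcal R\phi_0=-\Lambda_0\phi_0$ and $\phi_0\psi_0=\rho\gamma$.

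**Lemma 5.** *There are functions $f_\phi=\log\phi_0+\eta^2f_2$ and $f_\psi=\log\psi_0+\eta k_1+\eta^2k_2$, with $f_2,k_1,k_2\in\mathcal P$, such that*
$$e^{-f_\phi}Le^{f_\phi}=-\kappa\Lambda_0+O(\eta^3),\qquad e^{-f_\psi}L^*e^{f_\psi}=-\kappa\Lambda_0+O(\eta^3).$$
*Here the adjoint is taken with respect to $dZ$.*

*Proof.* For $f_\phi$, solve $L_0f_2=-\Lambda_0-L_2\phi_0/\phi_0$. The right side has zero average by (C1).

For $f_\psi$, note that $L_0^*\psi_0=0$. We solve successively, with $\psi_j\in\psi_0\mathcal P$,
$$L_0^*\psi_1=-L_1^*\psi_0,\qquad L_0^*\psi_2=-L_1^*\psi_1-L_2^*\psi_0-\Lambda_0\psi_0.$$
Each equation is solvable if its right side is orthogonal to every compactly supported invariant $f(U)$. For the first equation this holds because $L_1f=0$. For the second, (C1) reduces the pairing to
$$-\int(\mathcal Rf+\Lambda_0f)\,e^{-V}\phi_0\,dU.$$
This vanishes because $\mathcal R$ is symmetric with respect to $e^{-V}dU$.

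Set $k_1=\psi_1/\psi_0$ and $k_2=\psi_2/\psi_0-k_1^2/2$. The expression $e^{-f}L^*e^f$ is polynomial in the derivatives of $f$, and the equations above determine its terms through order $\eta^2$. The remaining terms are $O(\eta^3)$. ∎

## Appendix E. The escape rate

By compactness, it suffices to prove Theorem 2 along sequences on which $(d,r)$ converges. We fix such a sequence from now on.

**Lemma 6.** *In both ensembles, $\Lambda\le\kappa\Lambda_0+o(\kappa)$.*

*Proof.* In (S) both eigenvalues vanish. In (C), take any $\lambda$ larger than the limiting value of $\Lambda_0$.

On a sufficiently large ball $|U|\le R_0$, the limiting operator $-\mathcal R$ has a positive invariant Dirichlet eigenfunction $g_1$ with eigenvalue below $\lambda$. Let $k=2-e^{K(|U|^2-R_0^2)}$. For large $K$, we have $(\mathcal R+\lambda)k<0$ on the boundary of the ball. For small $t>0$, the function $g_0=g_1-tk$ is therefore positive at the origin, negative on the boundary, and satisfies
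$$(\mathcal R+\lambda)g_0\ge c>0$$
on the closed ball. This inequality persists along the tail of the sequence.

Solve $L_0g_2=\mathcal Rg_0-L_2g_0$ as in Appendix D. Let $\Theta=\exp(t'\,W\cdot\Gamma W)$, with $\Gamma$ as in Lemma 4 and $t'$ small. Work on
$$\mathcal D=\{|U|\le R_0,\ |W|\le R/2\}\subset\Omega.$$
There $(L+\kappa\lambda)\Theta\le(C-c|W|^2)\Theta\le C'$. Hence $g=g_0+\eta^2g_2-\eta^3\Theta$ satisfies
$$(L+\kappa\lambda)g\ge c\eta^2-o(\eta^2)>0.$$

We have $g(0)>0$. We also have $g<0$ on $\partial\mathcal D$: on $|W|=R/2$ this holds because $R^2\gg\log(1/\kappa)$. So $g/\phi$ has a positive interior maximum in $\mathcal D$. At that point $Lg\le-\Lambda g$, which forces $\Lambda<\kappa\lambda$. Lemma 3 identifies the limit of $\Lambda_0$ and completes the proof. ∎

## Appendix F. Proof of Theorem 2

**Step 1: convergence in Fisher information.** Let $\tilde p=\phi\tilde\psi$ be the density of $Z$, where $\tilde\psi=\psi|\det\partial x/\partial Z|$. Insert the functions of Lemma 5 into (A3), including this Jacobian factor in the second identity. By Lemmas 4 and 6, both right sides are at most $o(\kappa)$. Since $D=\kappa a^2$,
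$$a\|\nabla_x(\log\phi-f_\phi)\|_{L^2(p)}+a\|\nabla_x(\log\tilde\psi-f_\psi)\|_{L^2(p)}\to0.\tag{F1}$$
In particular,
$$\mathcal E(\sqrt{\tilde p})-\Lambda_0=\tfrac14E\big|\nabla_Z\log(\tilde p/\rho\gamma)\big|^2\to0.$$
Lemma 3 therefore applies to $g_k=\sqrt{\tilde p}$.

**Step 2: passage to marginals.**

**Lemma 7.** *Let $g_k\to g$ be unit vectors in $L^2$, and let $E_k$ and $E$ be the expectations for $g_k^2$ and $g^2$. Let $\xi_k\to\xi$ in $C^1_{\rm loc}$, all without critical points. If $S_kg_k\to Sg$ and $S_k'g_k\to S'g$ in $L^2$, then*
$$E_k\big[S_k'\,E_k(S_k\mid\xi_k)\big]\to E\big[S'\,E(S\mid\xi)\big].$$

*Proof.* The expression is symmetric and bilinear, so we may assume $S_k'=S_k$. Conditional expectation contracts $L^2$. By approximation we may therefore assume that $S_k=S$ is bounded.

The images under $\xi_k$ of $g_k^2dZ$ and $Sg_k^2dZ$ converge in total variation. Indeed, taking images contracts total variation, so it suffices to treat a fixed continuous density with small compact support. For such a density, use $\xi_k$ as one of the coordinates.

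The image densities $\pi_k$ and $\mu_k$ satisfy $|\mu_k|\le C\pi_k$, and the quantity of interest is $\int\mu_k^2/\pi_k$. The map $(\mu,\pi)\mapsto\mu^2/\pi$ is Lipschitz on this cone, which proves the claim. ∎

We also use the projection property of scores (cf. Stam, 1959). If $\tau$ is a bounded Lipschitz vector field with $\tau_i\equiv1$, integration by parts gives
$$\sigma_i=E\big[\operatorname{div}(\tau p)/p\mid X_i\big].\tag{F2}$$

**Step 3: visible variables.** Put $e=v_i/|v_i|$ and $\xi_k=X_i/a$. Then $\xi_k\to v_i\cdot U$ in $C^1_{\rm loc}$.

Near the origin choose $\tau=(e\cdot\nabla_uH)/(e\cdot\nabla_uH_i)$. Outside a small ball, interpolate it to the $i$-th coordinate vector. Near the origin $\tau$ is tangent to the sets $w=\text{const}$, so it does not differentiate $\gamma$. Define
$$S_k=a\operatorname{div}(\tau p)/p,\qquad S_k'=2a(Q\nabla\log\phi)_i.$$
Let $c_i$ be the $i$-th row of $QY^T$. By (F1) and Lemma 4, up to errors tending to zero in $L^2(p)$,
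$$S_k=|v_i|^{-1}e\cdot\nabla_U\log\tilde p,\qquad S_k'=c_i\cdot(\nabla_U\log\tilde p+\nabla V).$$
Lemma 3 supplies the hypotheses of Lemma 7.

In the limit, $E(S\mid\xi)=\sigma(e\cdot U)/|v_i|$. By radial symmetry, only the component of $c_i$ along $e$ contributes to the mixed term. Moreover $c_i\cdot v_i=(PQ)_{ii}$. Using (F2), we find
$$D\,I(X_i)=\frac{\kappa\mathcal I}{|v_i|^2}+o(\kappa),\qquad 2D\,E\big[\sigma_i(Q\nabla\log\phi)_i\big]=\frac{\kappa(PQ)_{ii}\mathcal K}{|v_i|^2}+o(\kappa).\tag{F3}$$
The same lemmas, applied to the ground states themselves, show that $M$, $\mathcal I$ and $\mathcal K$ are continuous in $(d,r)$. We may thus evaluate them at the current parameters.

It remains to expand $E[\partial_iF_i]$. By (B1) and Lemma 3, $r^{m-1}|U|^{m-1}$ and $W$ are uniformly integrable.

If $m=2$, then $u=\kappa rU$, and all other terms in the Taylor expansion about $A_{ii}(\delta)$ are $O(\eta^3)$.

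If $m=3$, the terms not of order $\eta^3$ involve $u$, $w$ and $u\otimes u$. We have
$$Ew=\kappa r\,EW=o(\kappa),\qquad E[u\otimes u]=\frac{\kappa M}{n}\,\mathrm{Id}+o(\kappa).$$
For the pitchfork, $Eu=0$ by symmetry. For the Hopf bifurcation, apply (A1) to $U$. We have $LU=\omega(0)JU+O(\eta^2)$, and by (A2) the term involving $\phi$ is at most $C\eta\sqrt\Lambda\le C\eta^2$. Hence $EU=o(\eta^{3/2})$ and $Eu=o(\kappa)$.

In every case,
$$E[\partial_iF_i]=A_{ii}(\delta)+\kappa\beta_iM+o(\kappa).\tag{F4}$$
Substituting (F3) and (F4) into (3) proves (a).

**Step 4: hidden variables.** Put $\xi_k=X_i/\sqrt D$ and $l=\nabla_wH_i(0)$. In $C^1_{\rm loc}$, $\xi_k$ converges to
$$\xi=l\cdot W\quad(m=2),\qquad \xi=l\cdot W+r\,h_i(U)\quad(m=3).$$
Under $\gamma$, the variable $l\cdot W$ has variance $\Sigma_{ii}$.

Take $S_k=\sqrt D\,\partial_i\log p$ and $l'=\partial w/\partial x_i(0)$. By (F1), $S_k-l'\cdot\nabla_W\log\tilde p\to0$ in $L^2(p)$. Since $l\cdot l'=1-P_{ii}=1$, we have $l\neq0$, and the limiting conditional expectation $E(S\mid\xi)$ is the score of $\xi$. Lemmas 3 and 7 give $D\,I(X_i)\to I(\xi)$. As in Step 3, they also show that $I(\xi)$ is continuous in $(d,r)$.

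The last term of (3) is at most $2\big(Q_{ii}\Lambda\,D\,I(X_i)\big)^{1/2}$ in absolute value, and so tends to zero. Finally, $E[\partial_iF_i]\to A_{ii}$ by (F4). This proves (b) and (c). ∎
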